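\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bmu}{\overline{\mu}}

\begin{document}
\title{Triangle degrees in dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The triangle degree of a vertex is the number of triangles containing it.
Let $\tau(\rho)$ be the smallest possible normalized maximum triangle degree
of a graph with edge density at least $\rho$.
Falgas-Ravry, Markstr\"om and Zhao conjectured that $\tau$ is a particular piecewise linear function.
We show that the conjecture holds for regular graphs but that in general
it fails in every interval $\left(1-\frac1r,1-\frac1{r+1}\right)$ with $r\ge3$.
We determine $\tau(\rho)$ for all $\rho$ sufficiently close to $1$, and
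near both ends of each of these intervals.
\end{abstract}

\section{Introduction}

The relation between the numbers of edges and triangles in a graph
is among the oldest topics of extremal graph theory.
The classical bound of Goodman~\cite{goodman} is tight at the densities of Tur\'an graphs.
The minimum triangle density at every edge density was found by Razborov~\cite{razborov}, and
his result was extended to all cliques by Reiher~\cite{reiher};
see~\cite{lilz,mwz} for recent generalizations.

Much less is known when triangles are counted locally.
The number of triangles that must share an edge is the subject of the theory of books, see, e.g.,~\cite{cmw,cfs}.
We are concerned with the number of triangles that must share a vertex.
This problem was studied by Falgas-Ravry, Markstr\"om and Zhao~\cite{fmz},
who arrived at it through covering $3$-uniform hypergraphs by tetrahedra and who conjectured a complete answer.
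We disprove their conjecture and find the correct answer for all sufficiently large densities.

We now fix the notation needed for the results.
If $G$ is an $N$-vertex graph, we write $\rho(G)=2|E(G)|/N^2$.
For a vertex $x$, let $t(x)$ be the number of triangles containing $x$ multiplied by $2/N^2$, and
let $t(G)$ be the maximum of $t(x)$. Set
$$\tau(\rho)=\inf\{t(G):\rho(G)\ge\rho\}.$$
Blow-ups preserve $\rho(G)$ and $t(G)$, and adding $o(N^2)$ evenly spread edges changes $t(G)$ by $o(1)$.
Hence, $\tau$ is the asymptotic function considered in~\cite{fmz}.
For an integer $r\ge2$ and $\rho\in\left[1-\frac1r,1-\frac1{r+1}\right]$, let
$$h(\rho)=\begin{cases}
\frac{(r-1)(r-2)}{r^2}+\frac{3(r-1)}{r}\left(\rho-\frac{r-1}{r}\right)
  &\mbox{if $\rho\le\frac{r}{r+1}-\frac{1}{3r(r+1)}$,}\\[1ex]
\frac{r(r-1)}{(r+1)^2}-\frac{3(r-1)}{r+1}\left(\frac{r}{r+1}-\rho\right)
  &\mbox{otherwise.}
\end{cases}$$
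Falgas-Ravry, Markstr\"om and Zhao constructed regular graphs showing that $\tau\le h$ and
conjectured that $\tau=h$.
They proved the conjecture for tripartite graphs and supported it by flag algebra computations.

Our answer is parametric.
For $r\ge3$ and $a\in\left(\frac1{r+1},\frac1r\right]$, set $u=1/r$, $m=1-(r-1)a$,
$$\beta_A(a)=a+\frac{(u-a)(2a-u)}{2-3u}\quad\mbox{and}\quad
  \beta_B(a)=a+\frac{m(m-a)(2a-m)}{2-3m}.$$
The function $\beta=\min\{\beta_A,\beta_B\}$ is an increasing bijection of $(0,1/3]$.
For $\rho\in[2/3,1)$, define
$$\tau^*(\rho)=\rho-2a(1-a),\quad\mbox{where $\beta(a)=1-\rho$.}$$
In Section~\ref{sec-upper}, we show that $\tau\le\tau^*$ and
that $\tau^*<h$ on a part of each of the intervals with $r\ge3$;
for large $r$, this part is all but an $O(1/r)$ fraction of the interval.
Our main result is Theorem~\ref{thm-main} in Section~\ref{sec-lower}.
It asserts that $\tau(\rho)=\tau^*(\rho)$ whenever $\rho\in[2/3,1)$ is sufficiently close to $1$ or
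to one of the numbers $1-1/r$.
In Section~\ref{sec-regular}, we prove the conjecture for regular graphs at all densities.
The densities that remain open are discussed in Section~\ref{sec-concl}.

Our construction resembles one in the work of
Glebov, Grzesik, Hu, Hubai, Kr\'al' and Volec~\cite{gghhkv} on densities of $3$-vertex graphs.
The graphs on the concave part of their boundary consist of cliques and
one regular component with no independent triple, and the degrees differ between components.
Their proof passes to a linear combination of densities,
examines the effect of adding and deleting edges, and ends with an optimization over the components.
We follow them in adding and deleting edges, and our proof has similar steps in the complement of $G$, with coefficients that depend on the component.
Their argument that components are regular does not apply to a constraint imposed at every vertex.
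We replace it with a stability argument based on the proof by Chao and Dong~\cite{chaodong}
of the theorem of Chase~\cite{chase} on triangles in graphs with bounded degree.
Regular graphs of a similar shape appear in the work of Lo~\cite{lo}.

\section{Non-neighborhoods}
\label{sec-prelim}

In this section, we express the problem in terms of the complement.
Let $G$ be a graph with vertex set $V$, and let $n$ be a positive real.
We give every vertex the same weight, so that the total weight is $n$.
The weight of a set $X$ is denoted by $|X|$, and integrals stand for weighted sums.
Pairs and other tuples are ordered, and the weight of a tuple is the product of the weights of its entries.

Let $H$ be the complement of $G$ with a loop added at every vertex.
We write $N(x)$ for the neighborhood of $x$ in $H$, and we set $d(x)=|N(x)|$ and $v(x)=d(x)-1$.
Further, $e(X,Y)$ is the weight of the pairs in $X\times Y$ that are adjacent in $H$,
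$\partial X=e(X,V\setminus X)$ and $b(x)=\partial N(x)$.
The {\em excess} of $G$ is
$$C=\int v=n^2(1-\rho(G))-n.$$

Let $F(x)=n^2(\rho(G)-t(x))$.
This is the weight of the pairs that are adjacent in $G$ and meet $N(x)$.
All pairs meeting $N(x)$ have weight $2nd(x)-d(x)^2$, and
those adjacent in $H$ have weight $\int_{N(x)}d+b(x)$.
Hence, the {\em slack} $\sigma(x)=F(x)-2(n-1)$ satisfies
\begin{equation}
\sigma(x)=v(x)(2n-3-v(x))-\int_{N(x)}v-b(x).\label{eq-slack}
\end{equation}
If $n=1/a$, then $\sigma(x)\ge0$ says that $t(x)\le\rho(G)-2a(1-a)$.

\begin{proposition}
\label{prop-basic}
Suppose that $n\ge3$ and $\sigma(x)\ge0$ for every $x$.
Then $v\ge0$, $\int b\le(2n-4)C$, and every vertex $x$ satisfies
\begin{equation}
\sigma(x)\ge v(x)(2n-4-v(x))-1-2C.\label{eq-bonus}
\end{equation}
\end{proposition}

\begin{proof}
If $x$ minimizes $v$, then (\ref{eq-slack}) gives $0\le v(x)(2n-4-2v(x))$, so $v(x)\ge0$.
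The bound on $\int b$ follows by integrating (\ref{eq-slack}), since the integral of $\int_{N(x)}v$ is $\int dv\ge C$.
Finally, $\int_{N(x)}v\le C$ and $b(x)\le d(x)+C$, which yields (\ref{eq-bonus}).
\end{proof}

If $v\ge0$, then every set $X$ satisfies
\begin{equation}
\partial X\ge|X|(1-|X|)\quad\mbox{and}\quad e(X,V)\le|X|+C.\label{eq-sets}
\end{equation}

We will use the following random partition of $V$.
Start with $Y_1=V$. While $Y_i$ is non-empty, choose $x_i\in Y_i$ uniformly at random, and
set $S_i=N(x_i)\cap Y_i$ and $Y_{i+1}=Y_i\setminus S_i$.
The inequality in the next lemma is the averaging argument of Chao and Dong~\cite{chaodong}.

\begin{lemma}
\label{lm-greedy}
Every function $f$ on $V$ satisfies $\EE\sum_i|S_i|f(x_i)=\int f$. In addition,
$$\EE\sum_i|S_i|\left(d(x_i)^2-|S_i|^2\right)\le\int b.$$
\end{lemma}

\begin{proof}
Given $Y_i$, the quantities $|S_i|f(x_i)$ and $\int_{S_i}f$ have the same expectation, since adjacency is symmetric.
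This proves the equality.

Let $T(Y)$ be the weight of the triples in $Y$ that are pairwise adjacent in $H$.
Consider quadruples $(x,y_1,y_2,y_3)$ in $Y$ of two kinds.
In the first, $y_1,y_2,y_3$ are pairwise adjacent and $x$ is adjacent to at least one of them.
In the second, $x$ is adjacent to all of $y_1,y_2,y_3$ and at least one pair of them is adjacent.
By inclusion and exclusion, both kinds have weight $3w_1-3w_2+w_3$,
where $w_j$ is the weight of the homomorphisms to $H[Y]$
from a triangle with a fourth vertex joined to $j$ of its vertices.
The second kind has weight at most $\int_Y|N(x)\cap Y|^3$.
Hence, given $Y_i$, the expectation of $T(Y_i)-T(Y_{i+1})$ is at most that of $|S_i|^3$.
So $T(V)\le\EE\sum_i|S_i|^3$, and the inequality follows from $\int b=\int d^2-T(V)$.
\end{proof}

\section{Constructions}
\label{sec-upper}

Given $a\in(0,1/3]$, we will always write $n=1/a$, $r=\lfloor n\rfloor$ and $\theta=n-r$. We also set
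$$\psi(z)=z(1-z^2),\qquad g(z)=\frac{\psi(z)}{2n-3-3z},\qquad\Gamma=\min\{rg(\theta/r),g(\theta)\}.$$
Then $\beta_A(a)=a+a^2rg(\theta/r)$ and $\beta_B(a)=a+a^2g(\theta)$, so $\beta(a)=a+a^2\Gamma$.
We will use the identity
\begin{equation}
a+\frac{(u-a)(2a-u)}{2-3u}=\frac{2a(1-a)-u^2}{2-3u}.\label{eq-u}
\end{equation}
It shows that $\beta_A$ is increasing for each $r$.
So is $\beta_B$, because $g(\theta)=\psi(\theta)/(2r-3-\theta)$ has derivative less than $1$ with respect to $\theta$.
Since $\Gamma$ tends to zero as $\theta$ tends to $0$ or $1$,
the function $\beta$ is indeed an increasing bijection of $(0,1/3]$.

\begin{proposition}
\label{prop-upper}
It holds that $\tau(\rho)\le\tau^*(\rho)$ for every $\rho\in[2/3,1)$.
\end{proposition}

\begin{proof}
Let $\beta(a)=1-\rho$, and let $m_1,\ldots,m_r\ge a$ sum to one.
Note that $m_j\le\min\{2a,1/2\}$.
Let $d_j$ be the value of (\ref{eq-u}) for $u=m_j$; then $m_j/2\le a\le d_j\le m_j$.
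Take a complete $r$-partite graph with parts of sizes asymptotic to $m_jN$, and
insert into the $j$-th part a regular bipartite graph of degree asymptotic to $(m_j-d_j)N$.

Consider a vertex $x$ of the $j$-th part.
Every edge inside this part meets $N(x)$, since the inserted graph is triangle-free.
So, in the limit,
$$\rho(G)-t(x)=2d_j(1-m_j)+m_j(m_j-d_j)=2a(1-a).$$
Moreover, $1-\rho(G)$ tends to $\sum_jm_jd_j$.
This sum is $\beta_A(a)$ if all $m_j$ are equal, and it is $\beta_B(a)$ if all but one of them are equal to $a$.
\end{proof}

The graphs with equal parts are those of~\cite{fmz}. The graphs with one larger part are not regular.
For example, take parts of sizes $24$, $24$ and $42$, and put a $16$-regular bipartite graph in the last one.
This graph has $2928$ edges and every vertex is in $1344$ triangles.
Its edge density is $488/675>13/18$, but $t(G)=224/675<1/3=h(13/18)$.

Let $\theta_r$ be the positive root of $(2r-1)\theta^2+(r+1)(2r-3)\theta-3r$.
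Note that $\theta_r<1$, $\theta_3=3/5$ and $\theta_r=\frac3{2r}+O(r^{-2})$.

\begin{theorem}
\label{thm-false}
Let $r\ge3$, $\theta\in(\theta_r,1)$ and $\rho=1-\beta\left(\frac{1}{r+\theta}\right)$.
Then $\tau(\rho)<h(\rho)$.
\end{theorem}

\begin{proof}
Clearing denominators shows that $g(\theta)<rg(\theta/r)$ if and only if $\theta>\theta_r$.
Hence, $1-\rho=\beta_B(a)<\beta_A(a)$.
Both linear functions in the definition of $h$ have the form $\rho-u^2-(2-3u)(1-\rho)$,
the first with $u=1/r$ and the second with $u=2/(r+1)$.
Such a function exceeds $\tau^*(\rho)$ if and only if $1-\rho$ is smaller than (\ref{eq-u}).
For $u=1/r$, this is the inequality above.
For $u=2/(r+1)$, we have $a<m<u\le1/2$ and $2a-m=(2a-u)/u$. So
$$\beta_B(a)-a=\frac{2a-u}{u}\cdot\frac{m(m-a)}{2-3m}<\frac{2a-u}{u}\cdot\frac{u(u-a)}{2-3u},$$
as required.
\end{proof}

\section{The lower bound}
\label{sec-lower}

In this section, we prove our main result.
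A sequence of pairs $(G,a)$, where $G$ is weighted using $n=1/a\ge3$, is {\em critical} if
\begin{itemize}
\item $\sigma(x)>0$ for every vertex $x$, and $C\le\Gamma$,
\item $\theta$ converges to a limit $\xi\in[0,1]$, and
\item either $r$ tends to infinity, or $r$ is constant and $\xi\in\{0,1\}$.
\end{itemize}
We will show that no critical sequence exists.
Fix such a sequence for the rest of the section.
All asymptotic notation refers to it and is uniform over vertices and over parts of partitions,
and inequalities are claimed only for sufficiently late terms.
Since $C\le g(\theta)$, Proposition~\ref{prop-basic} gives
\begin{equation}
v\ge0,\qquad C=o(1)\qquad\mbox{and}\qquad\int b\le\psi(\xi)+o(1).\label{eq-crit}
\end{equation}
By (\ref{eq-sets}), the pairs adjacent in $H$ that meet a set of weight $o(1)$ have weight $o(1)$.

The proof has three steps.
We first find a partition of $V$ that approximates the components of $H$.
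We then bound the excess by a function of the sizes of the parts and a remainder,
which we show to be harmless.
Finally, we optimize over the sizes.

\subsection{The approximate components}

For a partition $V_1,\ldots,V_k$ of $V$, we write $m_j=|V_j|$ and $z_j=m_j-1$.

\begin{lemma}
\label{lm-structure}
There is a partition $V_1,\ldots,V_k$ with $\sum_j\partial V_j=o(1)$ such that
\begin{itemize}
\item if $\xi<1$, then $k=r$ and $|z_1-\xi|+\sum_{j\ge2}|z_j|=o(1)$, and
\item if $\xi=1$, then $k=r+1$ and $\sum_j|z_j|=o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the random partition from Section~\ref{sec-prelim} and the non-negative variables
$$A_1=\sum_i|S_i|v(x_i),\quad A_2=\sum_i|S_i|\left(d(x_i)^2-|S_i|^2\right),\quad A_3=\sum_i|S_i|b(x_i).$$
By Lemma~\ref{lm-greedy} and (\ref{eq-crit}), $\EE A_1=o(1)$, and
$\EE A_2$ and $\EE A_3$ are at most $\psi(\xi)+o(1)$.
Set $s_i=\min\{|S_i|,1\}$. Then $\sum_i(|S_i|-s_i)\le A_1$ and $A_2\ge\sum_i\psi(s_i)$.

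Let $\tilde\psi$ be the $1$-periodic function equal to $\psi$ on $[0,1]$, and
let $\|s\|$ be the distance from $s$ to the nearest integer.
For $s,s'\in[0,1]$, the difference $\psi(s)+\psi(s')-\tilde\psi(s+s')$ is
$3ss'(s+s')$ if $s+s'\le1$, and it is $3(1-s)(1-s')(s+s')$ otherwise.
So $\sum_i\psi(s_i)\ge\tilde\psi(\sum_is_i)$.
Moreover, the two sides differ by at least $6\eta^3$
if there are two disjoint subfamilies of the $s_i$ whose sums are at distance at least $\eta$ from the integers.

With probability $1-o(1)$, we have $A_1=o(1)$ and consequently $A_2\ge\psi(\xi)-o(1)$.
By Markov's inequality, with probability $1-o(1)$ we also have $A_2\le\psi(\xi)+o(1)$.
Fix an outcome with these properties that satisfies $A_3\le\psi(\xi)+o(1)$.

We claim that the numbers $\|s_i\|$, with the largest one omitted, sum to $o(1)$.
Suppose that their sum is at least $8\eta$ for a fixed $\eta\in(0,1/4)$.
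If one of them is at least $\eta$, then two of the $s_i$ form two subfamilies as above.
Otherwise, the $s_i$ near $0$ or the $s_i$ near $1$ contribute at least $4\eta$, and
we find among them two disjoint subfamilies, each contributing between $\eta$ and $2\eta$.
In either case $A_2\ge\psi(\xi)+6\eta^3-o(1)$, a contradiction.

Hence, the sets $S_i$ consist of {\em full} sets with $\sum\big||S_i|-1\big|=o(1)$,
{\em tiny} sets of total weight $o(1)$, and, if $0<\xi<1$, one further set $S$ of weight $\xi+o(1)$.
The number of full sets is $r$ if $\xi<1$ and $r+1$ if $\xi=1$; we rename them $S_1,\ldots,S_k$.
Since $A_1=o(1)$, the weights $|N(x_j)\setminus S_j|$, $j\le k$, sum to $o(1)$. Therefore,
$$\sum_{j\le k}\partial S_j\le\sum_{j\le k}|S_j|b(x_j)+o(1).$$
If $\xi\in\{0,1\}$, this is $o(1)$, and it is enough to add the tiny sets to $S_1$.

Suppose that $0<\xi<1$, and let $y$ be the vertex that was chosen for $S$. Then $v(y)=o(1)$ and
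\begin{equation}
\sum_{j\le k}\partial S_j+\xi b(y)\le\psi(\xi)+o(1)=\xi(1-\xi)+\xi^2(1-\xi)+o(1).\label{eq-S1}
\end{equation}
Let $L$ be the sum of $e(S_i,S_j)$ over distinct $i,j\le k$.
Applying (\ref{eq-sets}) to $S$, we get
\begin{equation}
\sum_{j\le k}\partial S_j\ge L+\xi(1-\xi)-o(1).\label{eq-S2}
\end{equation}
Set $y_j=|N(y)\cap S_j|$ and $B_j=S_j\setminus N(y)$.
The numbers $y_j$ sum to $1-\xi+o(1)$, and we may assume that $y_1$ is the largest.
An edge of $H$ leaving $B_j$ ends in $N(y)$, in another full set or in a tiny set.
So (\ref{eq-sets}) applied to the sets $B_j$ gives
\begin{equation}
b(y)\ge\sum_{j\le k}e(B_j,N(y))\ge\sum_{j\le k}y_j(1-y_j)-L-o(1)\ge(1-\xi)(1-y_1)-L-o(1).\label{eq-S3}
\end{equation}
Since $1-y_1\ge\xi-o(1)$, the inequalities (\ref{eq-S1})--(\ref{eq-S3}) imply that
$L=o(1)$, $y_1=1-\xi+o(1)$ and $b(y)=\xi(1-\xi)+o(1)$.
The set $B_1$ alone then contributes $\xi(1-\xi)-o(1)$ to $b(y)$.
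As $S\subseteq N(y)$ and $\sum_{j\ge2}y_j=o(1)$, we obtain that $e(S,S_2\cup\cdots\cup S_k)=o(1)$.
The desired partition is obtained by adding $S$ and the tiny sets to $S_1$.
\end{proof}

Given a partition, let $\alpha_j(x)=|N(x)\cap V_j|$. For $x\in V_i$, we define
$$\alpha(x)=\alpha_i(x),\quad p(x)=m_i-\alpha(x),\quad q(x)=d(x)-\alpha(x),\quad
  \kappa(x)=q(x)^2-\sum_{j\ne i}\alpha_j(x)^2.$$
Note that $\int q=\sum_j\partial V_j$ and $\alpha\ge1-q$.

We now adjust the partition from Lemma~\ref{lm-structure}.
Let $\gamma=(1+3\xi)/4$ if $\xi<1$, and let $\gamma=0$ if $\xi=1$.
Simultaneously for all vertices $x$, move $x$ to a part maximizing $\alpha_j(x)$
if this maximum is at least $\gamma$, and move $x$ to $V_2$ otherwise.
We call $x$ {\em attached} in the former case and {\em scattered} in the latter.
A vertex with $q(x)<\min\{1/2,1-\gamma\}$ stays in its part, so the vertices that move have weight $o(1)$.
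Thus, the new partition still satisfies Lemma~\ref{lm-structure}, and we use it from now on.
An attached vertex satisfies $\alpha(x)\ge\gamma-o(1)$ and $\alpha(x)\ge\alpha_j(x)-o(1)$ for all $j$.
A scattered vertex satisfies $\alpha_j(x)\le\gamma+o(1)$ for all $j$.

\subsection{A linear combination of the constraints}

Let $\ell_1,\ldots,\ell_k$ be reals smaller than $2n/3$.
Set $\mu_j=1/(2n-3\ell_j)$, and let $\mu(x)=\mu_j$ for $x\in V_j$.
The choice $\ell_j=m_j$ makes the linear effect of adding an edge inside $V_j$ vanish in the next lemma.
We write $P_j=\int_{V_j}p$,
$$\varphi(z,\ell)=\frac{z(1+z)(4+2z-3\ell)}{2n-3\ell}\quad\mbox{and}\quad
  \omega_{ij}=1-\mu_i(n-2m_i-m_j)-\mu_j(n-m_i-2m_j).$$

\begin{lemma}
\label{lm-count}
It holds that $C\ge\sum_j\varphi(z_j,\ell_j)+R+\int\mu\sigma$, where
$$R=3\sum_j\mu_j(\ell_j-m_j)P_j+\sum_{i\ne j}\omega_{ij}e(V_i,V_j)-6\mu_{\max}\int pq+2\mu_{\min}\int\kappa.$$
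\end{lemma}

\begin{proof}
The graph $G$ arises from the complete $k$-partite graph with parts $V_j$
by adding edges inside the parts and deleting edges between them.
The added pairs in $V_j$ have weight $P_j$, and the deleted pairs in $V_i\times V_j$ have weight $e(V_i,V_j)$.
Let $M=\int\mu$. Then $\int\mu F=Mn^2\rho(G)-W$,
where $W$ is the integral of $(\mu(x)+\mu(y)+\mu(z))/3$ over the triples $(x,y,z)$ forming a triangle in $G$.
In the complete $k$-partite graph, $F$ is equal to $2m_j(n-m_j)$ on $V_j$.

We bound the indicator of a triple forming a triangle from below.
Let $I$ and $J$ be the indicators of added and deleted pairs, respectively.
For three vertices in one part, we use the bound $0$.
If $x$ and $y$ are in one part and $z$ is in another, we use $I_{xy}(1-J_{xz}-J_{yz})$.
For vertices in three different parts, we use
$$1-J_{xy}-J_{xz}-J_{yz}+\tfrac23\left(J_{xy}J_{xz}+J_{xy}J_{yz}+J_{xz}J_{yz}\right).$$
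In the resulting lower bound on $W$, the coefficient of $P_i$ is
$$\sum_{j\ne i}m_j(2\mu_i+\mu_j)=M+\mu_i(2n-3m_i),$$
and the coefficient of $-e(V_i,V_j)$ is
$$\sum_{l\ne i,j}m_l(\mu_i+\mu_j+\mu_l)=M+1-\omega_{ij}.$$
The products $IJ$ contribute at least $-6\mu_{\max}\int pq$, and
the products $JJ$ contribute at least $2\mu_{\min}\int\kappa$.
Since $2m_j(n-m_j)-2(n-1)=2z_j(n-2-z_j)$, we get
\begin{align*}
\int\mu\sigma\le{}&\sum_j2\mu_jm_jz_j(n-2-z_j)-\sum_j\mu_j(2n-3m_j)P_j\\
&+\sum_{i\ne j}(1-\omega_{ij})e(V_i,V_j)+6\mu_{\max}\int pq-2\mu_{\min}\int\kappa.
\end{align*}
The lemma follows by subtracting this from
$C=\sum_jm_jz_j-\sum_jP_j+\sum_{i\ne j}e(V_i,V_j)$.
\end{proof}

A choice of $\ell_1,\ldots,\ell_k$ is {\em admissible} if $\ell_j\ge m_j$ for all $j$,
$\ell_1=1+\xi+o(1)$, $\ell_j=1+\xi^2+o(1)$ for $j\ge2$, and,
in the case $\xi=1$, $\omega_{ij}\ge0$ for all $i\ne j$.
Let $\bmu=1/(2n-3-3\xi)$.
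Since $n$ tends to infinity unless $\xi\in\{0,1\}$, an admissible choice satisfies $\mu_j=(1+o(1))\bmu$.

\begin{lemma}
\label{lm-remainder}
Every admissible choice satisfies $R+\frac12\int\mu\sigma\ge0$.
\end{lemma}

\begin{proof}
We divide the expression by $3\bmu$.
Each vertex $x$ then contributes $(2/3-o(1))\kappa(x)+(1/6-o(1))\sigma(x)\ge0$ through the last two integrals.

Suppose first that $\xi<1$. Observe that
\begin{align*}
\omega_{ij}&=\mu_i\left(2m_i+m_j-\tfrac32\ell_i\right)+\mu_j\left(m_i+2m_j-\tfrac32\ell_j\right)\\
&=3\bmu\left(m_i+m_j-\tfrac{\ell_i+\ell_j}2+o(1)\right).
\end{align*}
So the second and third terms of $R$ together become the integral,
over the pairs $(x,y)\in V_i\times V_j$ with $i\ne j$ that are adjacent in $H$, of
\begin{equation}
\alpha(x)+\alpha(y)-\frac{\ell_i+\ell_j}2+o(1).\label{eq-pair}
\end{equation}
Here $(\ell_i+\ell_j)/2\le1+\gamma_0+o(1)$, where $\gamma_0=(\xi+\xi^2)/2<\gamma$.
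Let $X$ be the set of vertices with $q(x)\ge(1-\gamma)/2$.
This set has weight $o(1)$ and contains all scattered vertices.
For pairs avoiding $X$, the value of (\ref{eq-pair}) is at least $\gamma-\gamma_0-o(1)>0$.
We charge the remaining pairs to the vertices of $X$.
Since $\alpha(y)\ge1-q(y)$, $\int q=o(1)$ and $|X|=o(1)$, a vertex $x\in X\cap V_i$ receives at least
\begin{equation}
2\sum_{j\ne i}\alpha_j(x)\left(\alpha(x)+1-\frac{\ell_i+\ell_j}2\right)-o(q(x)).\label{eq-charge}
\end{equation}
If $x$ is attached, this is at least $2q(x)(\gamma-\gamma_0-o(1))>0$.

Let $x\in V_2$ be scattered; we omit the argument $x$ from the notation.
The value of (\ref{eq-charge}) is $2q(\alpha-\xi^2)-\xi(1-\xi)\alpha_1-o(d)$.
The first term of $R$ is a sum of non-negative terms, and
$P_2$ is at least the integral of $2p-|X|$ over the scattered vertices.
So we may also give $2\xi^2(1-\alpha)-o(1)$ to $x$.
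Set $\Lambda=2q\alpha+\kappa=\sum_j\alpha_j(d-\alpha_j)$.
In total, $x$ has at least
$$\left(\tfrac23-o(1)\right)\Lambda-\xi(1-\xi)\alpha_1-2\xi^2v+\left(\tfrac16-o(1)\right)\sigma-o(d).$$
Since $d-\alpha_j\ge\frac34(1-\xi)-o(1)$ for every $j$, the quantity $\frac23\Lambda$ is
at least $\frac12(1-\xi)d-o(d)$ and at least $\frac43\alpha_1(d-\alpha_1)\ge(1-\xi)\alpha_1-o(d)$.
Combining these bounds with coefficients $1-\xi$ and $\xi$, we see that $x$ has at least
$$\tfrac12(1-\xi)^2d-2\xi^2v+\left(\tfrac16-o(1)\right)\sigma-o(d).$$
This is positive if $\xi=0$.
If $\xi>0$, then $n$ tends to infinity, and (\ref{eq-bonus}) with $v\le n-1$ gives $v\le(\sigma+2)/(n-3)$.
So the expression is positive in this case too.

Suppose now that $\xi=1$. We discard the second term of $R$, which is non-negative.
The first and third terms become the integral, over the pairs $(x,y)$ inside the parts that are adjacent in $G$, of
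$$1-o(1)-(1+o(1))(q(x)+q(y)).$$
Let $X$ be the set of vertices with $q(x)\ge1/3$; again $|X|=o(1)$.
Pairs avoiding $X$ contribute positively.
Since $\int q=o(1)$, the other pairs contribute at least $\int_X\left(2p(1-q)-o(1+q)\right)$.

Consider a vertex of $X$.
We have $p=1-\alpha+o(1)$ and, as all vertices are attached, $\kappa\ge q(q-\alpha)_+-o(q)$.
By (\ref{eq-bonus}) and $n\ge4-o(1)$, we also have $\sigma\ge(v(4-v)-1)_+-o(1+q)$, where $v=\alpha+q-1$.
Hence, the vertex has at least $\Psi(\min\{\alpha,1\},q)-o((1+q)^2)$, where
$$\Psi(\alpha,q)=2(1-\alpha)(1-q)+\tfrac23q(q-\alpha)_++\tfrac16(v(4-v)-1)_+.$$
We check that $\Psi$ is positive for $\alpha\in[0,1]$ and $q\ge1/3$.
If $q\le1$, the first two terms are non-negative and both vanish only if $\alpha=1$,
in which case $v(4-v)\ge11/9$.
If $q>1$, their sum is linear in $\alpha$, and its values at $\alpha=0$ and $\alpha=1$ are
$\frac23(q^2-3q+3)$ and $\frac23q(q-1)$.
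By compactness and the quadratic growth of these values, $\Psi\ge c(1+q)^2$ for a constant $c>0$.
This finishes the proof.
\end{proof}

\subsection{The function $\tau$}

It remains to optimize over the sizes of the parts.
The proof of the following proposition is given in the Appendix.

\begin{proposition}
\label{prop-min}
If $z_1,\ldots,z_r$ are non-negative reals with sum $\theta$, then $\sum_jg(z_j)\ge\Gamma$.
\end{proposition}

Some of our parts may have $z_j<0$, and we deal with them through the choice of $\ell_j$.

\begin{lemma}
\label{lm-choice}
There is an admissible choice such that $\sum_j\varphi(z_j,\ell_j)\ge\Gamma$.
\end{lemma}

\begin{proof}
Note that $\varphi(z,1+z)=g(z)$, and that
\begin{equation}
g'(z)=\bmu\left(1-3\xi^2+o(1)\right)\quad\mbox{if $z=\xi+o(1)$.}\label{eq-der}
\end{equation}
If $z=o(1)$, $\ell=1+\xi^2+o(1)$ and $0<\delta=o(1)$, then
\begin{align}
\varphi(z,\ell)&=\bmu z\left(1-3\xi^2+o(1)\right),\label{eq-lin}\\
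\varphi(z,\ell-\delta\sgn z)&\ge\varphi(z,\ell)+\bmu\delta|z|.\label{eq-gain}
\end{align}
The last inequality follows from $\varphi(z,\ell)=z(1+z)\left(1-\frac{2(n-2-z)}{2n-3\ell}\right)$ and $(n-2)\bmu\ge1/3$.
The error terms below do not depend on $\delta$, and we let $\delta$ tend to zero more slowly than all of them.

Suppose that $\xi=0$. Set $\ell_j=m_j$ if $z_j\ge0$, and $\ell_j=m_j+\delta$ otherwise.
Let $D$ be the sum of $|z_j|$ over the negative $z_j$.
By (\ref{eq-gain}), the sum in the statement is at least $\sum_jg(z_j)+\bmu\delta D$.
Replace the negative $z_j$ with zero, and decrease the positive ones so that the sum remains $\theta$.
By (\ref{eq-der}), this changes $\sum_jg(z_j)$ by $o(\bmu D)$, and Proposition~\ref{prop-min} applies.

Suppose that $0<\xi<1$. Set $\ell_1=m_1$, and $\ell_j=1+\xi^2-\delta\sgn z_j$ for $j\ge2$.
Since $z_1=\theta-\sum_{j\ge2}z_j$, it follows from (\ref{eq-der})--(\ref{eq-gain}) that
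$$\sum_j\varphi(z_j,\ell_j)\ge g(\theta)+\bmu(\delta-o(1))\sum_{j\ge2}|z_j|\ge\Gamma.$$

Finally, suppose that $\xi=1$.
Let $D_j=\max\{-z_j,0\}$, let $D=\sum_jD_j$, and let $s$ be the sum of the two largest $D_j$.
Set $\ell_j=2-s$ if $z_j\le0$, and $\ell_j=2-s-\delta$ otherwise.
If all $\ell_j$ were equal to $2-s$, we would have $\omega_{ij}=3\mu_i(m_i+m_j-2+s)\ge0$.
Decreasing $\ell_j$ decreases $\mu_j$ and so increases $\omega_{ij}$. Hence, the choice is admissible.
The parts with $z_j\le0$ contribute
$$\frac{2D-3sD+\sum_jD_j^2(3s-2D_j)}{2n-6+3s}.$$
The terms of the last sum are non-negative, and those of the two largest $D_j$ add up to $s^3$.
Since $s\le D\le1$, the numerator is at least $2D-3D^2+D^3=\psi(1-D)$, and
the fraction is at least $g(1-D)$.
Let $D'$ be the sum of the positive $z_j$.
Then $1-D=\theta-D'$, so $g(1-D)=g(\theta)+\bmu(2+o(1))D'$ by (\ref{eq-der}).
The parts with $z_j>0$ contribute at least $\bmu(\delta-2-o(1))D'$ by (\ref{eq-lin}) and (\ref{eq-gain}).
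The total is at least $g(\theta)\ge\Gamma$.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm-main}
There is an open set $O$, containing $1$ and all the numbers $1-1/r$ with $r\ge3$, such that
$\tau(\rho)=\tau^*(\rho)$ for every $\rho\in O\cap[2/3,1)$.
\end{theorem}

\begin{proof}
If the theorem fails, then Proposition~\ref{prop-upper} yields a sequence of densities $\rho$ with $\tau(\rho)<\tau^*(\rho)$
that converges to $1$ or to one of the numbers $1-1/r$.
For each of them, choose $a$ with $\beta(a)=1-\rho$ and a graph $G$ with $\rho(G)\ge\rho$ and $t(G)<\tau^*(\rho)$.
Then $\sigma(x)>0$ for every vertex $x$, and $C\le n^2\beta(a)-n=\Gamma$.
So a subsequence of the pairs $(G,a)$ is critical.
Lemmas~\ref{lm-count}, \ref{lm-remainder} and~\ref{lm-choice} now give
$C\ge\Gamma+\frac12\int\mu\sigma>\Gamma$, a contradiction.
\end{proof}

\section{Regular graphs}
\label{sec-regular}

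In this section, we show that different degrees are necessary to beat the bound $h$.

\begin{theorem}
\label{thm-regular}
Every regular graph $G$ with $\rho(G)\ge1/2$ satisfies $t(G)\ge h(\rho(G))$.
\end{theorem}

\begin{proof}
We weight $G$ using $n=1/(1-\rho(G))$, so that $d(x)=1$ for every $x$, and we let $r=\lfloor n\rfloor\ge2$.
By (\ref{eq-slack}) and by the definition of $h$,
$$n^2t(x)=(n-1)(n-2)+b(x)\quad\mbox{and}\quad n^2h(\rho(G))=(n-1)(n-2)+\lambda(1-\lambda),$$
where $\lambda=\min\left\{\frac nr-1,2-\frac{2n}{r+1}\right\}\le\frac{2}{3r+1}<\frac13$.
Suppose that the theorem fails. Then the maximum of $b$ is $\eta(1-\eta)$ for some $\eta\in[0,\lambda)$.

Let $c(x,y)=|N(x)\cap N(y)|$.
Any two sets satisfy $\partial(X\setminus Y)+\partial(Y\setminus X)\le\partial X+\partial Y$.
Applied to $N(x)$ and $N(y)$ together with (\ref{eq-sets}), this shows that
$c(x,y)\le\eta$ or $c(x,y)\ge1-\eta$.
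Since $1-c$ satisfies the triangle inequality and $\eta<1/3$,
the condition $c(x,y)\ge1-\eta$ defines an equivalence relation.
We use the notation $q(x)$ for the partition into its classes.

If $x$ belongs to a class $X$, then $b(x)=\int_{y\notin N(x)}c(x,y)\ge(|X|-1)(1-\eta)$. So $|X|\le1+\eta$.
Next, let $x$ be a vertex maximizing $q(x)$, and write $q$ for this maximum.
We have $b(x)=\int_{y\in N(x)}(1-c(x,y))\ge q(1-\eta)$, so $q\le\eta$.
Each neighbor of $x$ outside its class has neighbors of weight at most $q$ in the class.
Hence, $e(N(x),N(x))\le(1-q)^2+3q^2$, i.e., $b(x)\ge2q(1-2q)$.
As $2q<1-\eta$, it follows that $2q\le\eta$. Thus, every class has weight at least $1-\eta/2$.

If there are at most $r$ classes, then $n<r(1+\lambda)\le n$.
If there are at least $r+1$ classes, then $n>(r+1)(1-\lambda/2)\ge n$.
Both cases are impossible.
\end{proof}

\section{The remaining densities}
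\label{sec-concl}

Theorem~\ref{thm-main} determines $\tau$ on all but finitely many of the intervals
$\left[1-\frac1r,1-\frac1{r+1}\right]$.
On such an interval, the graphs of~\cite{fmz} with equal parts are optimal for $\theta\le\theta_r$, and
the graphs with one larger part are optimal for $\theta\ge\theta_r$.
Our proof gives no explicit bound on the number of the exceptional intervals, and
for those with $r\ge3$ it determines $\tau$ only near their ends.
We conjecture that $\tau=\tau^*$ on the whole of $[2/3,1)$.

Two cases of the original conjecture deserve a mention.
For densities between $1/2$ and $2/3$, we have no counterexample, and we have proved the conjecture only for regular graphs.
For $r=3$, Theorem~\ref{thm-false} shows that it fails for all densities strictly between $115/162$ and $3/4$.
The density $19/27=114/162$, which is the one relevant to covering by tetrahedra in~\cite{fmz},
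lies just below this range, and we have not determined $\tau$ there.

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop-min}]
We may assume that $\theta>0$, so $K=2n-3>3$. Polynomial division gives
$$g''(z)=\frac23+\frac{18\,\psi(K/3)}{(K-3z)^3}.$$
Since $\psi(K/3)<0$, the function $g''$ is strictly decreasing and strictly concave on $[0,\theta]$.
Consider a choice of $z_1,\ldots,z_r$ that minimizes the sum.
Any two positive coordinates $z\le z'$ satisfy $g'(z)=g'(z')$ and $g''(z)+g''(z')\ge0$.
If $z<z'$, then strict concavity yields
$$0=\int_z^{z'}g''>\frac{(z'-z)(g''(z)+g''(z'))}{2}\ge0,$$
which is impossible. So all positive coordinates have the same value $z$.
If there is only one of them, the sum is $g(\theta)$.
Otherwise, $g''(z)\ge0$, so $g$ is strictly convex on $[0,z]$.
No coordinate can then be zero, and the sum is $rg(\theta/r)$.
\end{proof}

\end{document}
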